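\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\LH}{\textup{\textsf{LHomeo}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

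\title[A classification of generalized finite shifts]{A classification of generalized finite shifts by integer polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized finite shifts of Ara and Claramunt approximate every surjective local homeomorphism of a totally disconnected compact metrizable space. Each of them is described by a system $P$ of polynomials with non-negative integer coefficients. We classify their Deaconu--Renault groupoids up to Morita equivalence, assuming that the linear part of $P$ is irreducible and not a permutation, and that $P$ has a quadratic term. The complete invariant is the augmented ring $\Z[x]/(x-P(x))$, taken up to isomorphisms with trivial torsion in $K_1$. Every system of $n$ integer polynomial equations in $n$ unknowns which vanishes at the origin is realized. This is a nonlinear counterpart of the theorems of Franks and of Matsumoto and Matui. Along the way we prove that Morita equivalence coincides with flow equivalence for a large class of local homeomorphisms, which includes all the minimal non-invertible ones.
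\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the work on zero-dimensional dynamics follows a common plan. A class of systems is first described by combinatorial data, and the equivalence relations coming from orbits or from operator algebras are then translated into algebra. For minimal homeomorphisms of the Cantor set, the first step is due to Herman, Putnam and Skau \cite{HPS} and the second to Giordano, Putnam and Skau \cite{GPS}.

For shifts of finite type the data are non-negative integer matrices $A$. Parry and Sullivan \cite{PS} and Bowen and Franks \cite{BF} showed that $\det(I-A)$ and $\operatorname{coker}(I-A)$ are invariants of flow equivalence. Franks \cite{Franks} proved that they are complete when $A$ is irreducible and not a permutation matrix. Flow equivalence was later identified with Morita equivalence of the groupoids of the one-sided shifts, by Matsumoto and Matui \cite{MM} in the irreducible case and by Carlsen, Eilers, Ortega and Restorff \cite{CEOR} in general.

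Ara and Claramunt \cite{AC}, building on \cite{AE,AL}, carried out the first step of the plan for the class $\LH$ of all surjective local homeomorphisms of totally disconnected compact metrizable spaces. Their work singles out the \emph{generalized finite shifts}, which are defined by finite separated graphs and contain the one-sided and the two-sided shifts of finite type. Every member of $\LH$ is an inverse limit of them, and its Steinberg algebra and $C^*$-algebra are the corresponding colimits. See \cite{Ara,Claramunt} for later accounts. To our knowledge, no classification of the groupoids of generalized finite shifts is known beyond the two classical cases.

In this paper we carry out the second step for a large class of generalized finite shifts. We write the separated graph as a system $P=(P_1,\dots,P_n)$ of polynomials in $x=(x_1,\dots,x_n)$, with non-negative integer coefficients and no constant terms, and we denote the shift by $(X_P,\sigma_P)$. Linear systems give the two-sided shifts of finite type, and systems of monomials give the one-sided ones. We call $P$ \emph{admissible} if its linear part is an irreducible matrix which is not a permutation matrix, and some $P_i$ contains a monomial of degree two.

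The invariant comes from the fixed point equation $x=P(x)$. By a \emph{balanced presentation} we mean a system $F$ of $n$ integer polynomials in $n$ variables which vanishes at the origin. It defines a ring $R_F=\Z[x]/(F)$, an augmentation $R_F\to\Z$, and a Jacobian determinant $J_F\in R_F$. An isomorphism of augmented rings $R_F\cong R_G$ allows one to express the equations of $G$ in terms of those of $F$ by a square matrix. We call $F$ and $G$ \emph{simply isomorphic} if this matrix can be chosen trivial in $K_1(R_F)$; see Definition \ref{def-simple}. Our main result is the following.

\begin{theorem}[Theorem \ref{thm-main}]\label{intro-main}
For admissible systems $P$ and $Q$, the following are equivalent:
\begin{enumerate}[(a)]
\item the Deaconu--Renault groupoids of $(X_P,\sigma_P)$ and $(X_Q,\sigma_Q)$ are Morita equivalent;
\item their $C^*$-algebras are stably isomorphic by an isomorphism preserving the diagonals;
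\item $(X_P,\sigma_P)$ and $(X_Q,\sigma_Q)$ are flow equivalent;
\item $x-P(x)$ and $y-Q(y)$ are simply isomorphic.
\end{enumerate}
Moreover, every balanced presentation is simply isomorphic to $x-P(x)$ for some admissible $P$.
\end{theorem}

We thus obtain a bijection between Morita equivalence classes of these groupoids and simple isomorphism classes of balanced presentations. When $J_F$ is not a zero divisor and $SK_1(R_F)=0$, the invariant reduces to the augmented ring together with $J_F$ (Corollary \ref{cor-jacobian}). The parallel with Franks' theorem is then exact: for $F=x-Ax$, the ring $R_F$ is the symmetric algebra of the Bowen--Franks group, and $J_F=\det(I-A)$.

The range of the invariant is much larger than in the linear case. Every number field appears in it, and so does every affine scheme of finite type over $\Z$ with an integral point, up to a factor of affine space. For a concrete instance, the groupoids of $2x+kx^2$ and $2x+lx^2$ are Morita equivalent if and only if $k$ and $l$ have the same prime divisors.

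The proof rests on two results which hold in greater generality. Flow equivalence is the relation on $\LH$ generated by conjugacy and by passing to first return maps. The \emph{branching} condition of Definition \ref{def-branching} holds for every minimal non-invertible member of $\LH$, and for $(X_P,\sigma_P)$ whenever $P$ is strongly connected and not linear.

\begin{theorem}[Theorem \ref{thm-flow}]
Let $(X,\sigma),(Y,\rho)\in\LH$, with $(X,\sigma)$ branching. Their groupoids are Morita equivalent if and only if the two systems are flow equivalent.
\end{theorem}

\begin{theorem}[Theorem \ref{thm-moves}]
Two generalized finite shifts are flow equivalent if and only if their polynomial systems are connected by two moves and their inverses: adjoining a variable, and substituting one equation into another.
\end{theorem}

Several ideas are borrowed. Section \ref{sec-flow} uses folds in the sense of Stallings \cite{Stallings}. The splittings of Section \ref{sec-moves} follow Williams \cite{Williams} and the treatment by partitions in \cite{PT}; a decomposition theorem for shifts on rooted trees is due to Aubrun and B\'eal \cite{AB}. Section \ref{sec-algebra} is modelled on simple homotopy theory \cite{Cohen}. The strategy of realizing elementary matrices by positive operations is that of Franks \cite{Franks} and Boyle \cite{Boyle}. That calculations with an equation $x=P(x)$ can produce isomorphisms between sets of trees was shown by Blass \cite{Blass} and by Fiore and Leinster \cite{FL}. Their results concern identities in the semiring of one fixed equation with non-zero constant term, and we do not use them.

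Theorem \ref{intro-main} fails without admissibility (Remark \ref{rem-hypotheses}), although the invariance of the simple isomorphism class survives (Corollary \ref{cor-invariance}). We do not know whether the $C^*$-algebra alone, without its diagonal, determines the invariant.

Section \ref{sec-prelim} fixes notation and translates separated graphs into polynomials. Section \ref{sec-flow} compares Morita equivalence with flow equivalence, and Section \ref{sec-moves} reduces flow equivalence to the two moves. In Section \ref{sec-algebra} we allow these moves to have arbitrary integer coefficients, and show that they then generate simple isomorphism. In Section \ref{sec-class} we remove the negative coefficients and prove the classification. Section \ref{sec-examples} contains examples.

\section{Preliminaries}\label{sec-prelim}

\subsection{Dynamical systems and their groupoids}

Let $(X,\sigma)\in\LH$. Its Deaconu--Renault groupoid is
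$$\calG(X,\sigma)=\{(x,m-n,y)\mid m,n\ge0,\ \sigma^m(x)=\sigma^n(y)\},$$
with $r(x,k,y)=x$, $s(x,k,y)=y$ and the usual ample topology; see \cite[Section 2.3]{AC}. We identify $X$ with the unit space and put $a(x)=(\sigma(x),-1,x)$.

The \emph{orbit tree} of $u\in X$ is the set $T_u=s^{-1}(u)$, in which the \emph{parent} of $g$ is $pg=a(r(g))g$. It is a locally finite tree. Any two vertices have a common ancestor, and the children of $g$ correspond to the points of $\sigma^{-1}(r(g))$. In particular every vertex has a child. We write $g\le g'$, and say that $g$ is \emph{below} $g'$, if $g'=p^ng$ for some $n\ge0$. All the rays $(p^ng)_{n\geq 0}$ converge to the same end of $T_u$, the \emph{forward end}. Every other end lies below some vertex.

\begin{definition}
A \emph{cross-section} of $(X,\sigma)$ is a clopen set $U\subseteq X$ which meets every forward orbit. By compactness it does so within a bounded number of steps, so the first return map $\sigma_U$ is defined and $(U,\sigma_U)\in\LH$. \emph{Flow equivalence} is the equivalence relation on $\LH$ generated by conjugacy and by passing from $(X,\sigma)$ to $(U,\sigma_U)$.
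\end{definition}

For homeomorphisms this is the usual notion \cite{PS}. A cross-section $U$ meets every orbit of the groupoid, and $\calG(X,\sigma)|_U\cong\calG(U,\sigma_U)$. Hence flow equivalent systems have Morita equivalent groupoids.

These groupoids are amenable, and their isotropy groups embed in $\Z$. We may therefore apply the following result, where $\calK$ denotes the compact operators and $c_0$ the diagonal ones.

\begin{theorem}[{\cite[Theorem 3.5 and Corollary 3.6]{CRST}}]\label{thm-CRST}
For $(X,\sigma),(Y,\rho)\in\LH$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\calG(X,\sigma)$ and $\calG(Y,\rho)$ are Morita equivalent;
\item there is a locally compact Hausdorff \'etale groupoid $\calL$ with unit space $X\sqcup Y$, such that $X$ and $Y$ meet every orbit, $\calL|_X=\calG(X,\sigma)$ and $\calL|_Y=\calG(Y,\rho)$;
\item there is an isomorphism $C^*(\calG(X,\sigma))\otimes\calK\to C^*(\calG(Y,\rho))\otimes\calK$ carrying $C(X)\otimes c_0$ onto $C(Y)\otimes c_0$.
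\end{enumerate}
\end{theorem}

\subsection{Generalized finite shifts}

\begin{definition}
A \emph{polynomial system} is a family $P=(P_1,\dots,P_n)$, $n\geq 1$, of non-zero polynomials in $x_1,\dots,x_n$, with non-negative integer coefficients and without constant terms. We call $P_i$ the \emph{row} of $x_i$, and we identify systems which differ by a renaming of the variables.

Write $P_i$ as a sum of monomials, with repetitions. The summands are the \emph{constructors of type $i$}. Write each constructor as a product of variables. The factors are its \emph{slots}, and a factor $x_j$ is a slot of \emph{type} $j$.
\end{definition}

A \emph{$P$-tree} is a tree in which every vertex has exactly one parent and is labelled by a constructor, together with a bijection between the children of each vertex and the slots of its constructor. A child in a slot of type $j$ must carry a constructor of type $j$; we then say that this vertex has type $j$. Let $X_P$ be the space of isomorphism classes of $P$-trees with a base vertex, two points being close if they agree on a large ball around the base vertex. Let $\sigma_P$ move the base vertex to its parent. Then $(X_P,\sigma_P)\in\LH$, and the orbit tree of a point is its underlying tree.

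\begin{remark}
Suppose that every variable occurs in some row. Define a bipartite separated graph with the types as upper vertices and the constructors as lower vertices. Draw a blue edge from each constructor to its type, and for each slot a red edge from its constructor to the type of the slot. This is a generalized finite shift graph in the sense of \cite[Definition 5.6]{AC}, and all such graphs arise in this way. Our $(X_P,\sigma_P)$ is the description of the associated generalized finite shift by configurations given in \cite[Construction 5.19 and Proposition 5.20]{AC}. A variable which occurs in no row can be deleted without changing $X_P$, so arbitrary polynomial systems give no further shifts.
\end{remark}

We say that $P$ is \emph{strongly connected} if so is the graph with an edge $i\to j$ whenever $x_j$ occurs in some monomial of $P_i$. The \emph{linear part} of $P$ is the matrix $A$ whose entry $A_{ij}$ is the coefficient of the monomial $x_j$ in $P_i$.

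\begin{definition}
A polynomial system is \emph{admissible} if its linear part is irreducible and not a permutation matrix, and some row contains a monomial of degree two.
\end{definition}

\subsection{Elementary matrices}

For a commutative ring $\Lambda$, let $E_N(\Lambda)\subseteq GL_N(\Lambda)$ be the subgroup generated by the elementary matrices. Then $K_1(\Lambda)=GL(\Lambda)/E(\Lambda)$, and $SK_1(\Lambda)$ is the kernel of $\det\colon K_1(\Lambda)\to\Lambda^\times$. Elements of $E_N$ lift along surjective ring homomorphisms. By Whitehead's lemma, $M\oplus M^{-1}\in E_{2N}(\Lambda)$ for all $M\in GL_N(\Lambda)$. See \cite[Chapter III]{Weibel}.

For $F,G\in\Lambda^N$ we write $F\approx G$ if $G=EF$ for some $E\in E_N(\Lambda)$. Thus we may add to any entry an element of the ideal generated by the other entries.

\section{Morita equivalence and flow equivalence}\label{sec-flow}

\begin{definition}\label{def-branching}
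A system $(X,\sigma)\in\LH$ is \emph{branching} if, for every non-empty open set $O\subseteq X$, some orbit tree has two incomparable vertices with ranges in $O$.
\end{definition}

\begin{lemma}\label{lem-branching}
A system is branching in each of the following cases:
\begin{enumerate}[(i)]
\item its groupoid is minimal and $\sigma$ is not injective;
\item it is $(X_P,\sigma_P)$, where $P$ is strongly connected and not linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By minimality and compactness, there is $N$ such that every vertex of every orbit tree is within distance $N$ of a vertex with range in $O$. Apply this to vertices lying more than $N$ levels below two distinct siblings.

(ii) We may assume that $O$ is defined by a finite connected pattern of constructors, whose top vertex has some type $j$. Take a constructor with at least two slots. By strong connectedness, we can attach below each of these two slots a finite chain of constructors having a free slot of type $j$. Place a copy of the pattern in both free slots, and complete the result to a $P$-tree.
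\end{proof}

\begin{theorem}\label{thm-flow}
Let $(X,\sigma),(Y,\rho)\in\LH$, with $(X,\sigma)$ branching. Then $\calG(X,\sigma)$ and $\calG(Y,\rho)$ are Morita equivalent if and only if $(X,\sigma)$ and $(Y,\rho)$ are flow equivalent.
\end{theorem}

One implication was noted above. The other occupies the remainder of this section, in which we fix a groupoid $\calL$ as in Theorem \ref{thm-CRST}(b).

\subsection{Comparing the orbit trees}\label{subsec-trees}

For a unit $u$ of $\calL$, put
$$T_u=\{g\in\calL\mid s(g)=u,\ r(g)\in X\},\qquad T'_u=\{g\in\calL\mid s(g)=u,\ r(g)\in Y\}.$$
These are trees, with parent maps defined by $\sigma$ and $\rho$ as before. We denote both parent maps by $p$ and both path metrics by $d$. Right multiplication by an arrow $k$ gives isomorphisms $T_{r(k)}\to T_{s(k)}$ and $T'_{r(k)}\to T'_{s(k)}$. We call a construction \emph{equivariant} if it commutes with these.

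Since $X$ is compact and totally disconnected and $Y$ meets every orbit, there is a continuous map $b\colon X\to\calL$ with $s(b(x))=x$ and $r(b(x))\in Y$. Define $h\colon T_u\to T'_u$ by $h(g)=b(r(g))g$, and define $h'\colon T'_u\to T_u$ in the same way. Both maps are equivariant.

Left multiplication by the elements of a compact subset of a Deaconu--Renault groupoid moves vertices a bounded distance. Apply this to $\{b(\sigma(x))a(x)b(x)^{-1}\mid x\in X\}$, to $\{h'(h(x))\mid x\in X\}$, and to their analogues for $Y$. We obtain a constant $C$, independent of $u$, such that $h$ and $h'$ are $C$-Lipschitz, and $h'h$ and $hh'$ move vertices at most $C$. So $h$ and $h'$ are quasi-isometries, and they induce mutually inverse bijections on ends.

By the stability of quasi-geodesics \cite[Chapter III.H]{BH}, there is an integer $M$, independent of $u$, with the following property. The image of a geodesic ray under $h$ or $h'$ lies within distance $M$ of the geodesic ray having the same initial vertex and the same end as this image.

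\begin{lemma}\label{lem-forward}
The map $h$ sends the forward end of $T_u$ to the forward end of $T'_u$.
\end{lemma}

\begin{proof}
Let $\eta_u$ be the image under $h'$ of the forward end of $T'_u$. Let $O$ be the set of those $x\in X$ such that $\eta_x$ lies below the vertex $x$ of $T_x$. By equivariance, $\eta_u$ lies below $g\in T_u$ if and only if $r(g)\in O$.

We claim that $O$ is open. The vertices $g_n(x)=h'(p^nh(x))$ depend continuously on $x$ and converge to $\eta_x$, and $d(g_0(x),x)\le C$. If $x\in O$, then some $g_n(x)$ lies more than $C+M$ levels below $x$. The same holds, with the same $n$, for all $x'$ near $x$. For such $x'$, the geodesic ray from $g_0(x')$ to $\eta_{x'}$ contains a vertex $z$ lying more than $C$ levels below $x'$. Since $g_0(x')$ is not below $z$, the ray enters $z$ from its parent, and hence it goes downwards from then on. So $x'\in O$, and the claim follows.

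An end cannot lie below two incomparable vertices. As $(X,\sigma)$ is branching, $O$ must be empty. Thus $\eta_u$ is the forward end of $T_u$.
\end{proof}

\begin{lemma}\label{lem-monotone}
There is an equivariant family of order-preserving maps $f\colon T_u\to T'_u$ such that $d(f(g),h(g))\le M$ for all $g$, and such that $x\mapsto f(x)$ is continuous on $X$.
\end{lemma}

\begin{proof}
Let $g'\le g$. By Lemma \ref{lem-forward}, applied to the ray $(p^ng')_n$, the vertex $h(g)$ is within distance $M$ of an ancestor of $h(g')$. Therefore
\begin{equation}\label{eq-coarse}
g'\le g\quad\Longrightarrow\quad h(g')\le p^Mh(g).
\end{equation}
Let $f(g)$ be the lowest common ancestor of the vertices $h(g')$ with $g'\le g$. Then $h(g)\le f(g)\le p^Mh(g)$, and $f$ is equivariant and preserves the order.

Choose $D$ such that $d(g',g)\ge D$ implies $d(h(g'),h(g))\ge2M$. Let $f_D(g)$ be defined like $f(g)$, using only the vertices at most $D$ levels below $g$. Suppose that $g''\le g'\le g$ and $d(g',g)=D$. Then $h(g')\le f_D(g)$ and $d(h(g'),f_D(g))\ge M$, so \eqref{eq-coarse} gives $h(g'')\le p^Mh(g')\le f_D(g)$. Hence $f=f_D$.

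The vertices at most $D$ levels below $x$ are given locally by finitely many continuous functions of $x$, and order relations between such functions are locally constant. So $f(x)=p^{k(x)}b(x)$ with $k$ locally constant.
\end{proof}

\subsection{Towers and folds}

We now subdivide the edges of $T_u$ so that $f$ commutes with the parent maps.

\begin{lemma}\label{lem-tower}
There are a system $(Z,\zeta)$ flow equivalent to $(X,\sigma)$, a surjective local homeomorphism $\pi\colon Z\to Y$ with $\pi\zeta=\rho\pi$, and an integer $K$, such that $\pi(z)=\pi(z')$ implies $\zeta^K(z)=\zeta^K(z')$.
\end{lemma}

\begin{proof}
The set $U=\{x\in X\mid f(px)\ne f(x)\}$ is clopen. It is a cross-section, because $f$ is a quasi-isometry and so cannot be constant on a long upward path. For $g\in T_u$ with $r(g)\in U$, let $g^+$ be the first proper ancestor of $g$ with range in $U$. Then
$$f(g^+)=f(pg)=p^{m(r(g))}f(g)$$
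for a locally constant function $m\colon U\to\{1,2,\dots\}$. Define
$$Z=\{(x,i)\mid x\in U,\ 0\le i<m(x)\},\qquad \pi(x,i)=r(p^if(x)).$$
Put $\zeta(x,i)=(x,i+1)$ if $i+1<m(x)$, and $\zeta(x,i)=(\sigma_U(x),0)$ otherwise. Then $U\times\{0\}$ is a cross-section of $(Z,\zeta)$ with return map $\sigma_U$. The map $\pi$ is a local homeomorphism, since $f$ is a continuous section of $s$ on $X$. Equivariance gives $\pi\zeta=\rho\pi$.

Let $y\in Y$. The tree $T'_y$ has vertices arbitrarily far below $y$, and every vertex is at bounded distance from some $f(g)$ with $r(g)\in U$. So $f(g)\le y$ for one such $g$. The ranges of all the ancestors of $f(g)$ lie in $\pi(Z)$. Hence $\pi$ is surjective.

Finally, suppose that $\pi(x,i)=\pi(x',i')=y$. Put $g=(p^if(x))^{-1}$ and $g'=(p^{i'}f(x'))^{-1}$. These are vertices of $T_y$ with ranges $x$ and $x'$, and $p^if(g)=y=p^{i'}f(g')$. Thus $d(g,g')$ is uniformly bounded. So $g$ and $g'$ have a common proper ancestor $g''$, with range in $U$, at a uniformly bounded distance from both. Write $f(g'')=p^ky$. Then $k$ is uniformly bounded, and $\zeta^k(x,i)=(r(g''),0)=\zeta^k(x',i')$.
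\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flow}]
Take $(Z,\zeta)$, $\pi$ and $K$ from Lemma \ref{lem-tower}. For $0\le j\le K$, let $q_j=(\pi,\zeta^j)\colon Z\to Y\times Z$ and $Z_j=q_j(Z)$.

The map $q_j\colon Z\to Z_j$ is a quotient map, and it is locally injective. We check that it is open. If $q_j(z)=q_j(z')$, there is a homeomorphism $\theta$ from a neighbourhood of $z$ to a neighbourhood of $z'$ with $\theta(z)=z'$ and $\pi\theta=\pi$. The maps $\zeta^j\theta$ and $\zeta^j$ agree at $z$ and have the same composition with $\pi$, so they agree near $z$. Thus $q_j\theta=q_j$ near $z$, and the saturation of an open set is open.

It follows that $q_j$ is a surjective local homeomorphism, and that $\zeta$ induces a surjective local homeomorphism $\zeta_j$ of $Z_j$. Note that $(Z_0,\zeta_0)$ is conjugate to $(Z,\zeta)$, and $(Z_K,\zeta_K)$ to $(Y,\rho)$. The rules
$$q_j(z)\mapsto q_{j+1}(z),\qquad q_{j+1}(z)\mapsto q_j(\zeta(z))$$
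are well defined, and together they give a surjective local homeomorphism of $Z_j\sqcup Z_{j+1}$. Both $Z_j$ and $Z_{j+1}$ are cross-sections of it, with return maps $\zeta_j$ and $\zeta_{j+1}$. So all the systems $(Z_j,\zeta_j)$ are flow equivalent.
\end{proof}

\section{Flow equivalence of generalized finite shifts}\label{sec-moves}

\begin{definition}\label{def-moves}
The \emph{moves} on a polynomial system $P$ are the following.
\begin{enumerate}
\item[(M1)] Adjoin a new variable. Its row is any non-zero polynomial in the old variables with non-negative integer coefficients and no constant term.
\item[(M2)] If $i\ne j$ and $m$ is a monomial, possibly $1$, such that $mx_j$ occurs in $P_i$, replace one copy of $mx_j$ by $mP_j$. We call this a \emph{substitution}.
\end{enumerate}
We write $\sim$ for the equivalence relation which they generate, and $[P]$ for the class of $P$.
\end{definition}

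\begin{theorem}\label{thm-moves}
The systems $(X_P,\sigma_P)$ and $(X_Q,\sigma_Q)$ are flow equivalent if and only if $P\sim Q$.
\end{theorem}

\subsection{From moves to flow equivalences}

\begin{lemma}\label{lem-elim}
Suppose that $x_t$ does not occur in any monomial of $P_t$. Let $P'$ be obtained by \emph{eliminating} $x_t$, that is, by replacing it with $P_t$ everywhere and deleting its row. Then $P'\sim P$. The points whose base vertex is not of type $t$ form a cross-section of $X_P$, with return map conjugate to $\sigma_{P'}$.
\end{lemma}

\begin{proof}
Elimination is a sequence of substitutions followed by the inverse of (M1). No vertex of type $t$ has a parent of type $t$, so we do have a cross-section. A constructor of $P'$ amounts to a constructor of $P$ of type different from $t$, together with a constructor of type $t$ for each of its slots of type $t$. Hence merging each vertex of type $t$ with its parent is a bijection from $P$-trees to $P'$-trees, and it gives the conjugacy.
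\end{proof}

\begin{proposition}\label{prop-moves-flow}
If $P\sim Q$, then $(X_P,\sigma_P)$ and $(X_Q,\sigma_Q)$ are flow equivalent.
\end{proposition}

\begin{proof}
The move (M1) does not change $X_P$. For (M2), adjoin a variable $y$ with row $P_j$, and replace the chosen copy of $mx_j$ in $P_i$ by $my$. This only renames the type of the vertices sitting in one slot, so the shift is unchanged up to conjugacy. Eliminating $y$ performs the substitution, and Lemma \ref{lem-elim} applies.
\end{proof}

\begin{lemma}\label{lem-swap}
Let $\Phi(y)$ and $\Psi(x)$ be families of non-zero polynomials with non-negative integer coefficients and no constant terms, indexed by the variables $x$ and $y$ respectively. Then $\Phi\circ\Psi\sim\Psi\circ\Phi$.
\end{lemma}

\begin{proof}
In the system with rows $\Phi(y)$ for $x$ and $\Psi(x)$ for $y$, eliminate either all of $y$ or all of $x$.
\end{proof}

\subsection{Markov partitions}

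Let $(X,\sigma)\in\LH$. By a \emph{partition} we mean a finite clopen partition of $X$ such that $\sigma$ is injective on each atom. We write $\gamma\precsim\gamma'$ if $\gamma'$ is finer than $\gamma$. The \emph{$\gamma$-rule} of a point is the pair $(v,W)$, where $v$ is its atom and $W$ is the set of atoms containing one of its preimages.

Define a polynomial system $P^\gamma$, with one variable for each atom, by
$$P^\gamma_v=\sum_{W}\ \prod_{w\in W}x_w,$$
where $W$ ranges over the sets such that $(v,W)$ is the rule of some point. Labelling each vertex of an orbit tree by the rule of its range gives a continuous map $X\to X_{P^\gamma}$ which intertwines the shifts. We call $\gamma$ a \emph{Markov partition} if this map is bijective.

Let $\gamma^\dn$ be the partition according to $\gamma$-rules, and put $\gamma^\up=\gamma\vee\sigma^{-1}(\gamma)$. Both operations preserve $\precsim$.

\begin{lemma}\label{lem-split}
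Let $\gamma$ be Markov, and suppose that $\gamma\precsim\gamma'\precsim\gamma^\dn$ or $\gamma\precsim\gamma'\precsim\gamma^\up$. Then $\gamma'$ is Markov and $P^{\gamma'}\sim P^\gamma$.
\end{lemma}

\begin{proof}
Identify $X$ with $X_{P^\gamma}$. Given the type of a vertex, its constructor can then be chosen freely, independently of everything which is not below it. We use variables $x_v$ for $\gamma$ and $y_{v'}$ for $\gamma'$.

In the first case, each atom $v'$ of $\gamma'$ is a set of $\gamma$-rules. Put
$$\Phi_v=\sum_{v'\subseteq v}y_{v'},\qquad \Psi_{v'}=\sum_{(v,W)\in v'}\ \prod_{w\in W}x_w.$$
In the second case, a point of $w$ whose image is in $v$ belongs to an atom $w^v$ of $\gamma'$ which depends only on $w$ and $v$. Put
$$\Phi_v=\sum_{W}\ \prod_{w\in W}y_{w^v},\qquad \Psi_{w'}=x_w\quad\text{for }w'\subseteq w,$$
the sum being over the rules $(v,W)$. In both cases $P^\gamma=\Phi\circ\Psi$, and the freedom of choice gives $P^{\gamma'}=\Psi\circ\Phi$. So $P^{\gamma'}\sim P^\gamma$ by Lemma \ref{lem-swap}.

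Coarsening the labels turns a $P^{\gamma'}$-tree into a $P^\gamma$-tree. The formulas show that the original label of a vertex is recovered from the coarsened tree: from its own rule in the first case, and from its type and the type of its parent in the second. So coarsening is inverse to the map $X\to X_{P^{\gamma'}}$, and $\gamma'$ is Markov.
\end{proof}

Let $\alpha$ be Markov. Applying $\dn$ to it $k$ times, and then $\up$ another $k$ times, gives a partition which determines the labelled tree on a ball around the base vertex, with radius tending to infinity with $k$. By compactness, every clopen partition of $X$ is refined by such an iterate of $\alpha$.

\begin{proposition}\label{prop-conj}
If $(X_P,\sigma_P)$ and $(X_Q,\sigma_Q)$ are conjugate, then $P\sim Q$.
\end{proposition}

\begin{proof}
We first find a Markov partition $\alpha$ of $X_P$ with $P^\alpha\sim P$. After deleting variables, we may assume that each of them occurs in some row. Let the atoms of $\alpha$ record the slot $f$ in which the base vertex sits and its constructor $e$. Then $\alpha$ is Markov, and
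$$P^\alpha_{(f,e)}=\prod_{f'}\ \sum_{e'}x_{(f',e')},$$
where $f'$ ranges over the slots of $e$, and $e'$ over the constructors with the type of $f'$. Two applications of Lemma \ref{lem-swap} lead from $P$ to $P^\alpha$. The first uses $\Phi_i=\sum_{e\text{ of type }i}y_e$, with $\Psi_e$ the monomial $e$. The second uses $\Phi_e=\prod_{f'}\sum_{e'}x_{(f',e')}$ and $\Psi_{(f,e)}=y_e$.

It now suffices to show that $P^\alpha\sim P^\beta$ for any two Markov partitions $\alpha,\beta$ of one system. Choose an iterate $\gamma$ of $\alpha$ which refines $\beta$. Then choose $\beta=\beta_0,\beta_1,\dots,\beta_k$, each obtained from the previous one by $\dn$ or $\up$, such that $\beta_k$ refines $\gamma$. If $\beta_{i+1}=\beta_i^*$, with $*\in\{\dn,\up\}$, then
$$\gamma\vee\beta_i\precsim\gamma\vee\beta_{i+1}\precsim(\gamma\vee\beta_i)^*.$$
Since $\gamma\vee\beta_0=\gamma$ and $\gamma\vee\beta_k=\beta_k$, Lemma \ref{lem-split} gives $P^\alpha\sim P^\gamma\sim P^{\beta_k}\sim P^\beta$.
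\end{proof}

\subsection{Cross-sections}

Say that $(X,\sigma)$ is \emph{of finite type} if it is conjugate to some $(X_P,\sigma_P)$. By Proposition \ref{prop-conj}, the class $[X,\sigma]:=[P]$ is then well defined.

\begin{proposition}\label{prop-section}
Let $U$ be a cross-section of $(X,\sigma)\in\LH$. If one of $(X,\sigma)$ and $(U,\sigma_U)$ is of finite type, then so is the other, and $[X,\sigma]=[U,\sigma_U]$.
\end{proposition}

\begin{proof}
Suppose that $(X,\sigma)$ is of finite type, and choose a Markov partition $\gamma$ for which $U$ is a union of atoms. There is no cycle of atoms outside $U$, each occurring in the row of the next, because it would give a forward orbit avoiding $U$. So the variables of the atoms outside $U$ can be eliminated one after another. By Lemma \ref{lem-elim}, the result is a system in $[P^\gamma]$ whose shift is conjugate to $(U,\sigma_U)$.

Suppose now that $(U,\sigma_U)$ is of finite type. For $x\in U$, let $\tau(x)$ be the finite tree consisting of the root $x\in T_x$ and those vertices below it such that no vertex strictly in between has range in $U$. Its leaves correspond to the points of $\sigma_U^{-1}(x)$. Each point of $X$ is the range of exactly one non-leaf vertex of exactly one tree $\tau(x)$.

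As $\sigma$ is a covering map, there is a clopen partition $\delta$ of $U$ such that, for $x$ in a given atom, $\tau(x)$ can be identified with one fixed tree, the ranges of its vertices depending continuously on $x$. The sets swept out by the leaves of these fixed trees form a second clopen partition $\delta'$ of $U$. Let $\gamma$ be a Markov partition for $\sigma_U$ which refines $\delta$ and $\delta'$. Each constructor $e$ of $P^\gamma$ then determines a tree $\tau_e$ and a bijection between its leaves and the slots of $e$.

Attach to each leaf of $\tau_e$ the variable of its slot, and to each other non-root vertex a new variable. Define a system $Q$ as follows. The row of a new variable is the product of the variables of its children. In the rows of $P^\gamma$, each constructor $e$ is replaced by the product of the variables of the children of the root of $\tau_e$. Inserting the trees $\tau_e$ is a bijection from $P^\gamma$-trees to $Q$-trees, and it identifies $(X,\sigma)$ with $(X_Q,\sigma_Q)$. So $(X,\sigma)$ is of finite type, and the first paragraph gives the equality of classes.
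\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-moves}]
One implication is Proposition \ref{prop-moves-flow}. For the other, apply Propositions \ref{prop-conj} and \ref{prop-section} along a chain of conjugacies and cross-sections.
\end{proof}

\section{Balanced presentations and simple isomorphisms}\label{sec-algebra}

A \emph{balanced presentation} is a family $F$ of polynomials in $\Z[x]$ without constant terms, indexed by the variables $x$. Its entries are again called rows. Put $R_F=\Z[x]/(F)$, with the augmentation given by $x\mapsto0$, and let $J_F\in R_F$ be the class of $\det(\partial F/\partial x)$. From now on, all polynomial maps denoted by $u,v,u',v'$ have integer coefficients and no constant terms.

\begin{definition}\label{def-simple}
Let $F(x)$ and $G(y)$ be balanced presentations in disjoint sets of variables. They are \emph{simply isomorphic} if there are polynomial maps $u(x)$ and $v(y)$ such that the families
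$$\wt F=(F(x),\,y-u(x)),\qquad \wt G=(x-v(y),\,G(y))$$
satisfy the following conditions:
\begin{enumerate}[(a)]
\item they generate the same ideal $I$ of $\Z[x,y]$;
\item $\wt G=M\wt F$ for a square matrix $M$ over $\Z[x,y]$ whose image $\ol M$ over $R=\Z[x,y]/I$ is invertible and trivial in $K_1(R)$.
\end{enumerate}
\end{definition}

Condition (a) says precisely that $u$ and $v$ induce mutually inverse isomorphisms between the augmented rings $R_F$ and $R_G$, both of which are then identified with $R$.

\begin{definition}
The \emph{Tietze moves} on a balanced presentation are the following.
\begin{enumerate}
\item[(T1)] Adjoin a new variable $y$ with row $y-q(x)$, where $q\in\Z[x]$ has no constant term.
\item[(T2)] Add to one row a multiple of another, the multiplier being any integer polynomial.
\end{enumerate}
They generate the relation of \emph{Tietze equivalence}.
\end{definition}

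A move (M1) or (M2) on $P$ is a Tietze move on $x-P(x)$; the substitution in Definition \ref{def-moves} adds $m(x_j-P_j)$ to the $i$-th row. Renaming the variables is also a Tietze equivalence, because
$$(F(x),\,y-x)\approx(F(y),\,y-x)\approx(x-y,\,F(y)).$$

\begin{theorem}\label{thm-tietze}
For balanced presentations $F(x)$ and $G(y)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ and $G$ are Tietze equivalent;
\item there are further variables $t$ and polynomial maps $u,u',v,v'$ such that, over $\Z[x,y,t]$,
$$(F(x),\,y-u(x),\,t-u'(x))\approx(x-v(y),\,G(y),\,t-v'(y));$$
\item $F$ and $G$ are simply isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that (ii) implies (i).

(i)$\Rightarrow$(ii). Take a chain of moves and inverse moves from $F$ to $G$. By renaming, we may assume that the first and last sets of variables are disjoint, and that no variable is introduced again after it has been deleted.

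At each stage, express every absent variable $z$ as a polynomial $q_z$ in the variables which are present, as follows. If $z$ has been deleted, start from the polynomial in its row at the time of deletion, and substitute for the variables deleted since then. If $z$ is still to be introduced, start from the polynomial with which it is introduced, and substitute in reverse order for the variables introduced in the meantime. Enlarge each presentation by the rows $z-q_z$.

All the enlarged presentations have the same variables. Two consecutive ones differ either by a move (T2), or by adding multiples of the row of the variable being introduced or deleted to other rows. The first and the last are the two sides of (ii).

(ii)$\Rightarrow$(iii). Write $(\wt G,t-v')=E\,(\wt F,t-u')$, with $E$ a product of elementary matrices, and split $E$ into blocks $E_{ij}$ accordingly. Setting $t=u'(x)$ gives $\wt G=M\wt F$, with $M=E_{11}|_{t=u'}$. Using $E^{-1}$ and $t=v'(y)$, we see that $\wt F$ and $\wt G$ generate the same ideal $I$. Now differentiate the equation with respect to $t$, and pass to $R=\Z[x,y,t]/(I,t-u')$. We get $\ol E_{12}=0$ and $\ol E_{22}=1$. So $\ol M=\ol E_{11}$ is invertible and has the same class in $K_1(R)$ as $\ol E$, which is trivial.

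(iii)$\Rightarrow$(ii). Let $\Lambda=\Z[x,y]$, let $N$ be the size of $M$, and choose $k$ with $\ol M\oplus1_k\in E_{N+k}(R)$. Take $N+k$ new variables $t$ and one more variable $w$, and put
$$e=(1+w)\det M-1.$$
Since $\det M\equiv1$ modulo $I$, we have $e\equiv w$ modulo $I$. Therefore
$$(\wt F,t,w)\approx(\wt F,t,e),\qquad(\wt G,t,w)\approx(\wt G,t,e).$$

The matrix $M$ is invertible over $\Lambda[w]/(e)$, and by Whitehead's lemma $M\oplus M^{-1}\oplus1_k$ is a product of elementary matrices over this ring. Lift these to $\Lambda[w]$, and let $B$ be any lift of $M^{-1}\oplus1_k$. Applying the lifted matrices and correcting by multiples of the row $e$, we obtain
$$(\wt F,t,e)\approx(M\wt F,Bt,e)=(\wt G,Bt,e).$$

The quotient of $\Lambda[w]$ by the rows $\wt G$ and $e$ is $R$, and the image of $B$ over it belongs to $E_{N+k}(R)$. Lift the inverse of this image in the same way, apply it to $Bt$, and correct by multiples of the rows $\wt G$ and $e$. This gives $(\wt G,Bt,e)\approx(\wt G,t,e)$. Hence (ii) holds, with further variables $(t,w)$ and $u'=v'=0$.
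\end{proof}

\begin{corollary}\label{cor-jacobian}
If $F$ and $G$ are simply isomorphic, there is an isomorphism of augmented rings $R_F\to R_G$ sending $J_F$ to $J_G$. The converse holds if $J_F$ is not a zero divisor and $SK_1(R_F)=0$.
\end{corollary}

\begin{proof}
Any isomorphism of augmented rings is induced by maps $u,v$ satisfying Definition \ref{def-simple}(a), and then $\wt G=M\wt F$ for some $M$. The Jacobian matrices of $\wt F$ and $\wt G$ are block triangular. Differentiating and reducing modulo $I$ thus gives $J_G=\det(\ol M)J_F$. This proves the first statement. Under the hypotheses of the second, $J_G=J_F$ forces $\det\ol M=1$, and so $\ol M$ is invertible and trivial in $K_1(R)$.
\end{proof}

\begin{corollary}\label{cor-invariance}
Let $P$ and $Q$ be polynomial systems, with $P$ strongly connected and not linear. If their groupoids are Morita equivalent, then $x-P(x)$ and $y-Q(y)$ are simply isomorphic. In particular, $x=P(x)$ and $y=Q(y)$ have the same number of solutions in every finite commutative ring.
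\end{corollary}

\begin{proof}
Combine Lemma \ref{lem-branching} with Theorems \ref{thm-flow}, \ref{thm-moves} and \ref{thm-tietze}.
\end{proof}

\section{The classification}\label{sec-class}

\begin{theorem}\label{thm-main}
For admissible systems $P$ and $Q$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\calG(X_P,\sigma_P)$ and $\calG(X_Q,\sigma_Q)$ are Morita equivalent;
\item there is an isomorphism $C^*(\calG(X_P,\sigma_P))\otimes\calK\to C^*(\calG(X_Q,\sigma_Q))\otimes\calK$ carrying $C(X_P)\otimes c_0$ onto $C(X_Q)\otimes c_0$;
\item $(X_P,\sigma_P)$ and $(X_Q,\sigma_Q)$ are flow equivalent;
\item $P\sim Q$;
\item $x-P(x)$ and $y-Q(y)$ are simply isomorphic.
\end{enumerate}
Moreover, every balanced presentation is simply isomorphic to $x-P(x)$ for some admissible $P$.
\end{theorem}

What remains to be done is to convert Tietze moves, whose coefficients have arbitrary signs, into the moves of Definition \ref{def-moves}. It is convenient to change signs and work with $H=P-x$. A substitution then replaces $H_i$ by $H_i+mH_j$, and it is allowed when $i\ne j$ and $mx_j$ occurs in $P_i$. We write $q\ge q'$ if $q-q'$ has non-negative coefficients.

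\subsection{Rich presentations}

\begin{definition}
A polynomial $h\ge0$ without constant term is \emph{rich} in a given set of variables if every monomial of degree one or two in these variables occurs in it. Unless we say otherwise, we refer to the set of all the variables of the presentation at hand. A balanced presentation is \emph{rich} if all its rows are.
\end{definition}

Let $q_D$ be the sum of all the monomials of degree at most $D$. If $h$ is rich and $g$ is any integer polynomial without constant term, then $g+Kq_Dh$ is rich for all large $K$ and $D$. Note also that $x+H$ is admissible whenever $H$ is rich.

\begin{lemma}\label{lem-rich}
Every admissible system is equivalent under $\sim$ to a system $x+H$ with $H$ rich and with at least two variables.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the directed graph whose adjacency matrix is the linear part. It is strongly connected and is not a cycle. By the ear decomposition, $\Gamma$ is the union of a strongly connected subgraph $\Gamma_0$, having at least one edge, and a path from a vertex $s\in\Gamma_0$ to a vertex $j\in\Gamma_0$ whose edges and interior vertices are not in $\Gamma_0$. Subdivide the last edge of this path by two new variables, so that it ends with $a\to b\to j$. This reverses two eliminations.

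A substitution for a linear term $x_k$ produces a term $x_l$ for each edge $k\to l$. So we can move a linear term of row $i$ along any path of the graph, as long as we never substitute for $x_i$. Additional terms are created in the process, and they do no harm.

In row $b$, move the term $x_j$ to $x_s$ within $\Gamma_0$. Substituting for $x_s$ gives one term on the path and one in $\Gamma_0$. Move the former to $x_b$, and repeat the process with the latter. We reach $P_b\ge2x_b+x_c$ for some $c\in\Gamma_0$. In row $a$, repeated substitution for $x_b$ now yields $x_b$ and as many copies of $x_c$ as we wish. Each copy can be moved to any prescribed variable other than $x_b$. We can thus arrange that $H_a\ge\sum_kx_k$.

Every other vertex $i$ has a path to $a$. Move a term of row $i$ along a shortest such path, and then substitute twice for $x_a$. After this, $H_i\ge\sum_kx_k$ for every $i$. In particular, further substitutions never remove a monomial.

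So far we have substituted only for linear terms, so some row still contains a monomial $x_kx_l$. There are at least three variables. Choose $i\notin\{k,l\}$ and, if necessary, add that row to $H_i$. Adding $x_kH_l$ to $H_i$ creates all the monomials $x_kx_c$. Adding $x_cH_k$ for every $c$ then creates all the quadratic monomials. Now $H_i$ is rich, and we add it to the other rows.
\end{proof}

\begin{lemma}\label{lem-add}
Let $P=x+H$ be a polynomial system with $H_k$ rich. Suppose that $i\ne k$ and $P_i\ge x_k$. For any $q\ge0$, replacing $H_i$ by $H_i+qH_k$ does not change $[P]$.
\end{lemma}

\begin{proof}
If $mx_k$ occurs in $P_i$, then adding $mH_k$ is a substitution. It removes no monomial, and afterwards $mx_lx_k$ occurs in $P_i$ for every $l$. By induction on the degree of $m$, adding $q_DH_k$ is a sequence of substitutions. If $D\ge\deg q$, so is the subsequent addition of $qH_k$. The same reasoning applies if we start from $H_i+qH_k$. Hence both systems lead to the one with row $H_i+(q+q_D)H_k$.
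\end{proof}

\subsection{Presentations with negative coefficients}

\begin{construction}\label{con-class}
Let $H$ be a balanced presentation having a rich row $H_k$. For each $i\ne k$, choose $g_i\ge0$ such that $H_i+g_iH_k$ is rich. Let $H^+$ be the resulting rich presentation, and put
$$\langle H\rangle=[x+H^+].$$

This class does not depend on the multipliers. Indeed, by Lemma \ref{lem-add}, two choices $g_i$ and $g_i'$ give the same class as $g_i+g_i'$. Nor does it depend on $k$. If $H_l$ is also rich, leave the rows $k$ and $l$ unchanged, choose multipliers $g_i$ which work for both, and compare with the rows $H_i+g_iH_k+g_iH_l$.

Lemma \ref{lem-add} also shows that $\langle H\rangle=[x+H]$ if $x+H$ is a polynomial system with $x_i+H_i\ge x_k$ for all $i\ne k$.
\end{construction}

\begin{lemma}\label{lem-free}
Suppose that $H_k$ is rich and $i\ne k$. Then $\langle H\rangle$ is unchanged if we add to $H_i$ any element of the ideal generated by the other rows.
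\end{lemma}

\begin{proof}
It is enough to add $qH_j$, with $j\ne i$ and $q$ an integer polynomial. If $j=k$, we can absorb $q$ in a large multiplier $g_i$.

Let $j\ne k$. By the case just treated, we may add multiples of $H_k$ to the other rows. We may therefore assume that $H$ is rich and that $H_i+qH_j$ is rich too. Write $q=q^+-q^-$ with $q^\pm\ge0$. Then $H_i+q^+H_j=(H_i+qH_j)+q^-H_j$, and two applications of Lemma \ref{lem-add} give the result.
\end{proof}

A sequence of row operations need not leave a rich row available at every step. We remedy this by storing two rich rows in additional variables.

\begin{construction}\label{con-store}
Let $\Omega$ be a balanced presentation whose ideal contains a rich polynomial $r$. Take two new variables $s_1,s_2$. Let $c$ be $1$ plus the sum of all the variables, old and new, and put
$$\ell_1=(c+1)s_1+cs_2,\qquad \ell_2=(c+2)s_1+(c+1)s_2,\qquad \Omega^r=(\Omega,\,\ell_1+r,\,\ell_2+r).$$
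The last two rows of $\Omega^r$ are rich. By Lemma \ref{lem-free}, the class $\langle\Omega^r\rangle$ does not depend on $r$, since we can change $r$ in one row at a time. For the same reason,
\begin{equation}\label{eq-orbit}
\Omega\approx\Omega'\quad\Longrightarrow\quad\langle\Omega^r\rangle=\langle(\Omega')^r\rangle.
\end{equation}
Finally, $-1\in E_2(\Z)$ and
$$\begin{pmatrix}c+1&c\\c+2&c+1\end{pmatrix}=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&c\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
So $(-s_1,-s_2)\approx(\ell_1,\ell_2)$, and $-\Omega^r$ is Tietze equivalent to $-\Omega$.
\end{construction}

\begin{proposition}\label{prop-stabilize}
Let $H$ be a rich presentation in the variables $x_1,\dots,x_n$, with $n\ge2$. Let $t$ be further variables, and put $\Omega=(H,\,u(x)-t)$ for a polynomial map $u$. Then the ideal of $\Omega$ contains a rich polynomial $r$, and $\langle\Omega^r\rangle=[x+H]$.
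\end{proposition}

\begin{proof}
Let $w$ range over the variables $t$ together with $s_1$ and $s_2$, and put $u_{s_1}=u_{s_2}=0$. Choose $g\in\Z[x]$ such that every $p_w=u_w+gH_1$ is rich in $x$, and set $\eta_w=p_w-w$. For a monomial $\mu$, let $\mu^*\in\Z[x]$ be obtained by replacing each $w$ with $p_w$. Define
$$\Delta=\sum_\mu(\mu-\mu^*),$$
where $\mu$ ranges over the monomials of degree one or two which involve some $w$. Then $\Delta$ belongs to the ideal generated by the $\eta_w$, and its negative terms involve only $x$.

Let $\Delta_0$ be the part of this sum in which $\mu$ involves neither $s_1$ nor $s_2$. Then $r=g'H_1+\Delta_0$ is rich in $(x,t)$ for a suitable $g'\in\Z[x]$. It belongs to the ideal generated by $H_1$ and $u-t$, which proves the first statement.

Choose $g''\ge0$ in $\Z[x]$ such that $H_2+g''H_1+\Delta$ is rich in all the variables, and put
$$\Sigma=\bigl(H_1,\ H_2+g''H_1+\Delta,\ H_3,\dots,H_n,\ (\eta_w)_w\bigr).$$
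Adding to each row of $\Sigma$ its own variable gives a polynomial system $S$, in which the row of $w$ is $p_w$. The second row of $\Sigma$ is rich and $x_2$ is a term of every row of $S$. Hence $\langle\Sigma\rangle=[S]$. Eliminating the variables $w$ from $S$ turns $\Delta$ into $0$. By Lemmas \ref{lem-elim} and \ref{lem-add}, we get $[S]=[x+H]$.

It remains to pass from $\Sigma$ to $\Omega^r$ by means of Lemma \ref{lem-free}. While the second row is rich, subtract $gH_1$ from each $\eta_w$, to obtain the rows $u-t$, $-s_1$, $-s_2$. Transform the last two into $\ell_1,\ell_2$, and then add $r$ to each. These operations use only the first row and the rows of the variables $w$, and they preserve the ideal which those rows generate. This ideal contains $g''H_1+\Delta$. The last row is now rich, so we may subtract $g''H_1+\Delta$ from the second row. The result is $\Omega^r$.
\end{proof}

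\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm-main}]
An admissible system is strongly connected and not linear, so its shift is branching by Lemma \ref{lem-branching}. Conditions (a)--(d) are therefore equivalent by Theorems \ref{thm-CRST}, \ref{thm-flow} and \ref{thm-moves}. By Theorem \ref{thm-tietze}, condition (e) says that $x-P$ and $y-Q$ are Tietze equivalent. So (d) implies (e).

Assume (e). By Lemma \ref{lem-rich} we may suppose that $P=x+H$ and $Q=y+H'$, where $H$ and $H'$ are rich and have at least two variables each. Changing signs in Theorem \ref{thm-tietze}(ii), we find
$$\Omega=(H,\,u-y,\,u'-t)\ \approx\ (v-x,\,H',\,v'-t)=\Omega'.$$
Apply Proposition \ref{prop-stabilize} to each side. With \eqref{eq-orbit} it gives
$$[P]=\langle\Omega^r\rangle=\langle(\Omega')^r\rangle=[Q],$$
which is (d).

For the last statement, let $F(x)$ be any balanced presentation. Adjoin variables $y_i$ with rows $y_i+x_i$, and let $\Omega$ be the negative of the result. The ideal of $\Omega$ contains the rich polynomial $r=\lambda(1+\lambda)$, where $\lambda=\sum_i(x_i+y_i)$. Add multiples of the last row of $\Omega^r$ to the other rows, so as to get a rich presentation $H$ in variables $z$. Then $P=z+H$ is admissible, and $z-P=-H$ is Tietze equivalent to $F$.
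\end{proof}

\section{Examples}\label{sec-examples}

\begin{examples}
\begin{enumerate}[1.]
\item Let $P=2x+kx^2$, with $k\ge1$. This system is admissible, and $F=x-P=-x(1+kx)$. The two factors generate the unit ideal, so
$$R_F=\Z\times\Z[1/k],\qquad J_F=-1-2kx=(-1,1),$$
and the augmentation is the first projection. Both factors are Euclidean rings, so $SK_1(R_F)=0$. By Corollary \ref{cor-jacobian} and Theorem \ref{thm-main}, the groupoids of $2x+kx^2$ and $2x+lx^2$ are Morita equivalent if and only if $\Z[1/k]\cong\Z[1/l]$, that is, if and only if $k$ and $l$ have the same prime divisors. In that case the $C^*$-algebras are stably isomorphic, and the Steinberg algebras over any field are Morita equivalent by \cite{CS}.

\item Let $f$ be the minimal polynomial of a non-zero algebraic integer which generates a number field $L$, and put $F=xf(x)$. Then $R_F\otimes\Q=\Q\times L$. The admissible systems realizing these presentations have inequivalent groupoids for non-isomorphic fields $L$.

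\item Let $R$ be a finitely generated commutative ring with a homomorphism to $\Z$. Present it by equations vanishing at the origin, and make the presentation balanced by adding zero equations or unused variables. We see that $R[t_1,\dots,t_m]$, for some $m\ge0$, is the fixed point ring of an admissible system.

\item If $a(x)$ represents a unit of $R_F$, then $(F,\,a(x)y)$ has the same augmented ring as $F$, and its Jacobian determinant is $aJ_F$. For $a=-1$ this is the change of sign familiar from shifts of finite type. Take $F=x(x^2-2x-1)$. Then $R_F=\Z\times\Z[\sqrt2]$ has infinitely many units and only two automorphisms, and $J_F$ is not a zero divisor. So this one augmented ring belongs to infinitely many Morita equivalence classes of groupoids.
\end{enumerate}
\end{examples}

\begin{remark}\label{rem-hypotheses}
The hypotheses of Theorem \ref{thm-main} cannot simply be omitted. By Subsection \ref{subsec-trees}, a Morita equivalence gives a bijection between the orbits under which orbit trees are quasi-isometric, and so have the same number of ends. The shift of an admissible system has uncountably many orbits whose tree has two ends, obtained by using only linear constructors. It also has orbits whose tree has exactly three ends, obtained by using one quadratic constructor in addition.

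The system $2x+x^3$ has no tree with three ends. The system $x+x^2$, which is \cite[Example 5.21]{AC}, has only one orbit with two ends. Neither groupoid is therefore Morita equivalent to that of an admissible system, although in each case $x-P(x)$ is simply isomorphic to the presentation of one.
\end{remark}

\end{document}
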